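# Exact correlation functions of the quantum curvature in the parametric Gaussian unitary ensemble

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the two-point correlation functions of the quantum (Berry) curvature of a Gaussian unitary random matrix field at arbitrary separation. Gat and Wilkinson found their short-distance singularities and studied larger separations by simulation. For single levels we obtain an identity, valid for every matrix size, that involves only one eigenvector overlap and two energies. In the bulk limit it expresses the scaling functions through the second and fourth moments of the displacement of a level, whose distribution is given by a Fredholm determinant. For the smoothed curvature we obtain an explicit integral, valid for any smoothing width. For wide windows the scaling function factorises, and its dependence on distance is the Laplace transform of an elementary function. It decays as the inverse square of the distance.

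## 1 Introduction

The quantum curvature measures the geometric phase acquired by an eigenstate when the parameters $\mathbf X=(X_1,X_2)$ of its Hamiltonian are carried around a small loop [1]. For a non-degenerate level it is

$$
\Omega_n=-\mathrm i\sum_{m\ne n}\frac{\partial_1H_{nm}\,\partial_2H_{mn}-\partial_2H_{nm}\,\partial_1H_{mn}}{(E_n-E_m)^2}. \tag{1}
$$

Its integral over a closed surface is $2\pi$ times a Chern number, which determines the Hall conductance of a band [2]. When many levels are occupied, the relevant quantity is a weighted sum such as the smoothed curvature

$$
\bar\Omega_\varepsilon(E)=\sum_n w_\varepsilon(E-E_n)\,\Omega_n,\qquad w_\varepsilon(E)=\frac{\mathrm e^{-E^2/2\varepsilon^2}}{\sqrt{2\pi}\,\varepsilon}.
$$

Gat and Wilkinson [3] studied these quantities for a field of matrices from the Gaussian unitary ensemble (GUE). Let primes denote values at a second point a distance $X$ away. Let $\rho$ be the density of states, let $\sigma^2$ be the variance of the level velocities, and put $x=\rho\sigma X$. They proposed the scaling forms

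$$
C_{n,n+s}=\langle\Omega_n\Omega'_{n+s}\rangle=\sigma^4\rho^4f_s(x),\qquad 
\mathcal C=\langle\bar\Omega_\varepsilon(E_0+\Delta E)\,\bar\Omega'_\varepsilon(E_0)\rangle=\frac{\pi^{3/2}}6\frac{\sigma^4\rho^3}{\varepsilon^3}\,g\Big(x,\frac{\Delta E}{\varepsilon}\Big), \tag{2}
$$

the second for $\rho\varepsilon\gg1$. They calculated the $1/x$ divergences of $f_0$ and $f_1$, and $g$ to first order in $x$. Their results at larger $x$ are numerical.

Other work has treated either a single point or integrated quantities. Berry and Shukla [4] analysed the distribution of the curvature, and Penner et al. [5] found the distribution of the whole quantum geometric tensor. Walker and Wilkinson [6] developed a scaling theory of degeneracies and Chern numbers, which was tested and extended by Lin et al. [7] and by Swartzberg, Wilkinson and Gat [8]. Parametric correlations of the level density have long been known exactly [9], and a Ward identity relates them to the fidelity amplitude [10]. We know of no corresponding solution for the curvature.

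Here we determine both scaling functions at all separations. Our first result is an identity for $C_{nm}$ at finite matrix size, equation (15). In the bulk limit it gives

$$
f_s(x)=\frac{\pi^4}{2}\left[\frac1\tau\frac{\mathrm d\langle\delta_s^2\rangle}{\mathrm d\tau}-\frac1{\tau^2}+\frac1{6\tau^3}\frac{\mathrm d\langle\delta_s^4\rangle}{\mathrm d\tau}\right],\qquad \tau=\pi^2x^2, \tag{3}
$$

where $\delta_s=\pi\rho(E'_{n+s}-E_n)$. No eigenvectors remain in this formula, and the law of $\delta_s$ is explicit. Our second result is a formula for $\mathcal C$ at any value of $\rho\varepsilon$, equation (29). For $\rho\varepsilon\to\infty$ it gives

$$
g(x,y)=\Big(1-\frac{y^2}2\Big)\mathrm e^{-y^2/4}\,h(x),\qquad h(x)=\int_0^\infty\mathrm dD\;\tilde h(D)\,\mathrm e^{-\pi^2x^2D}, \tag{4}
$$

where $\tilde h$ is the elementary function in equation (31).

Section 2 defines the model and reduces the problem to a heat equation for differential forms. Section 3 treats single levels, and section 4 the smoothed curvature. Section 5 draws consequences for Chern numbers, and section 6 concludes.

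## 2 Random matrix model

### 2.1 Random matrix fields on the sphere

As in [3], $H$ is a centred Gaussian field of $M\times M$ Hermitian matrices on the unit sphere, with

$$
\langle H_{ij}H'_{kl}\rangle=c(X)\,\delta_{il}\delta_{jk},\qquad c(X)=1-\tfrac12\sigma^2X^2+O(X^4).
$$

We assume that $c$ is smooth and that $|c|<1$ for $X>0$. Dots denote derivatives with respect to $X$. The eigenprojections are $P_n$, and the overlaps are $O_{nm}=\operatorname{tr}P_nP'_m$.

The bulk limit is $M\to\infty$ with $x>0$ and $E_0/\sqrt M\in(-2,2)$ fixed. Then $\pi^2\rho^2=M-E_0^2/4$, and the scaled levels $e_n=\pi\rho(E_n-E_0)$ have density $1/\pi$.

### 2.2 Averaging over matrix elements

Let $V,V'$ be the derivatives of $H$ along the geodesic joining the two points, and let $W,W'$ be the transverse derivatives. For weights $F_n$ that depend only on the spectrum, (1) gives

$$
\Omega_F\equiv\sum_nF_n\Omega_n=-\mathrm i\sum_{n\ne m}\alpha_{nm}\operatorname{tr}(P_nVP_mW),\qquad \alpha_{nm}=\frac{F_n-F_m}{(E_n-E_m)^2}.
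$$

Define $\beta_{kl}$ in the same way from weights $G_k$ at the second point. The product $\Omega_F\Omega'_G$ is absolutely integrable for $|c|<1$, because degeneracies have codimension three.

By reflection symmetry, $W$ and $W'$ are independent of $H,H',V,V'$. Their cross-covariance is $-\dot c/\sin X$. Averaging over them gives

$$
\langle\Omega_F\Omega'_G\rangle=\frac{\dot c}{\sin X}\sum_{n,m,k,l}\big\langle\alpha_{nm}\beta_{kl}\operatorname{tr}(P_nVP_mP'_kV'P'_l)\big\rangle. \tag{5}
$$

Given $H$ and $H'$, the means of $V$ and $V'$ are $-\dot c(H'-cH)/(1-c^2)$ and $\dot c(H-cH')/(1-c^2)$. Their residual cross-covariance is $-\ddot c-c\dot c^2/(1-c^2)$. The conditional mean of the trace is therefore

$$
-\frac{\dot c^2}{(1-c^2)^2}\,H'_{nm}B_{mn}-\Big(\ddot c+\frac{c\,\dot c^2}{1-c^2}\Big)O_{mk}O_{nl},\qquad B=P'_kHP'_l, \tag{6}
$$

with matrix elements taken in the eigenbasis of $H$.

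At fixed spectra, the eigenbasis of $H'$ has weight $\exp[c\operatorname{tr}HH'/(1-c^2)]$ with respect to Haar measure. Under the variation $\delta H'=[\,|m\rangle\langle n|,H']$ we have

$$
\delta\operatorname{tr}HH'=-(E_n-E_m)H'_{nm},\qquad \delta B_{mn}=B_{nn}-B_{mm}-(E_n-E_m)O_{mk}O_{nl}.
$$

Invariance of Haar measure then gives, at fixed spectra,

$$
\frac{c}{1-c^2}\langle H'_{nm}B_{mn}\rangle=\frac{\langle B_{nn}-B_{mm}\rangle}{E_n-E_m}-\langle O_{mk}O_{nl}\rangle .
$$

The first term on the right is symmetric in $n,m$, so it drops out against the antisymmetric $\alpha_{nm}$. Substituting in (5) and (6), we obtain

$$
\langle\Omega_F\Omega'_G\rangle=\Gamma(X)\sum_{n,m,k,l}\langle\alpha_{nm}\beta_{kl}O_{nk}O_{ml}\rangle,\qquad 
\Gamma=-\frac{\dot c}{\sin X}\Big(\frac{\dot c^2}{c}-\ddot c\Big). \tag{7}
$$

At zeros of $c$ this is understood by continuity. In the bulk limit $\Gamma\to\sigma^4$.

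### 2.3 Eigenvalue forms and Brownian motion

The gradient of $E_n$ on the space of Hermitian matrices is $P_n$, so $O_{nk}$ is the scalar product of $\mathrm dE_n$ and $\mathrm dE'_k$. The sum in (7) is therefore twice the mean scalar product of the two-form

$$
\alpha=\sum_{n<m}\alpha_{nm}\,\mathrm dE_n\wedge\mathrm dE_m
$$

at $H$ with the corresponding form $\beta$ at $H'$.

Let $(\cdot,\cdot)$ be the inner product of forms with the GUE weight. Let $\mathrm d^\dagger$ be the adjoint of $\mathrm d$, and put $\Delta=\mathrm d\mathrm d^\dagger+\mathrm d^\dagger\mathrm d$. On $p$-forms $\Delta=\hat n+p$, where $\hat n$ is the Hermite degree of the Cartesian components. Averaging over $H'$ at fixed $H$ acts as $c^{\hat n}$ (Mehler's formula). With $c=\mathrm e^{-t/2}$ and $T_t=\mathrm e^{-t\Delta/2}$, equation (7) becomes

$$
\langle\Omega_F\Omega'_G\rangle=2\Gamma c^{-2}\,(\alpha,T_t\beta). \tag{8}
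$$

We shall use the same construction on the group $U(M)$ with Haar measure. There the eigenphases $\theta_n$ replace the $E_n$, and $\alpha_{nm}=(F_n-F_m)\gamma_{nm}$. The kernel is $\gamma_{nm}=(E_n-E_m)^{-2}$ in the Hermitian case and $\gamma_{nm}=|\mathrm e^{\mathrm i\theta_n}-\mathrm e^{\mathrm i\theta_m}|^{-2}$ on the group.

In degrees one and two, the forms built from eigenvalues are exactly those invariant under conjugation and transposition. Indeed, at a diagonal matrix the only other conjugation-invariant terms are $\mathrm dH_{nm}\wedge\mathrm dH_{mn}$, and these are odd under transposition. Hence $T_t$ preserves eigenvalue forms.

On these forms $\Delta$ is the weighted Laplacian of the joint eigenvalue density. So $-\Delta/2$ consists of the generator of Dyson's Brownian motion [11], plus half the Hessian of the logarithm of that density acting on each index. Apart from a constant $-1/2$ in the Hermitian case, this Hessian term generates a walker that hops from level $i$ to level $j$ at rate $\gamma_{ij}$.

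Let $J_{nk}$ be the probability that this walker goes from $n$ to $k$ in time $t$, given the stationary level trajectories. Levels never collide and $0\le J_{nk}\le1$, so the Feynman–Kac formula gives

$$
(\alpha,T_t\beta)=\frac{c^2}2\sum_{n,m,k,l}\big\langle\alpha_{nm}(0)J_{nk}J_{ml}\,\beta_{kl}(t)\big\rangle, \tag{9}
$$

with $c^2$ omitted on the group. Applied to one-forms, the same argument shows that $O_{nk}$ may be replaced by $J_{nk}$ in an average with any function of $E_n$ and $E'_k$. This is the random walk of Bourgade and Yau [12]. The operator $\Delta$ is a supersymmetric Calogero–Sutherland Hamiltonian [13].

### 2.4 The bulk limit

Scale time by $\tau=\pi^2\rho^2t$, so that $\tau\to\pi^2x^2$. On the group put $e=M\theta/2$ and $\tau=M^2t/4$. We use three standard facts about both ensembles [14].

1. The multi-time correlation functions are determinantal. They converge, uniformly in the bulk, to those of the extended sine kernel. This kernel is $\int_{|p|<1}\mathrm e^{\mathrm ipr+\tau p^2/2}\,\mathrm dp/2\pi$ for time difference $\tau\ge0$, and minus the same integral over $|p|>1$ for $\tau<0$.
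2. Uniformly in $M$, the scaled density is bounded, and the pair correlation is at most a constant times $\min[1,(e-e')^2]$.
3. The number of levels in an interval is a sum of independent Bernoulli variables, with variance $O(\ln M)$.

We now show that the trajectories and $J$ have the same local limit in the two ensembles. The tool is the Lyons–Zheng decomposition [15]. For a stationary reversible process, the increment of a function is half the sum of a forward and a backward martingale increment, with variances fixed by the Dirichlet form.

Applied to a smooth linear statistic of compact support, this bounds fourth moments of increments by $O(|\tau-\tau'|^2)$. The paths are therefore tight, and fact 1 implies that the ordered trajectories converge locally in law to a common limit. Applied to $e_n$, it gives Gaussian tails for the displacement of a level, uniformly in $M$.

The pair consisting of the spectrum and the walker is also reversible, with counting measure on the walker's label. By fact 2, a function $\psi$ of the walker's energy has Dirichlet form at most a constant times

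$$
\int\psi'(e)^2\,\mathrm de+\iint\frac{[\psi(e)-\psi(e')]^2}{(e-e')^2}\,\mathrm de\,\mathrm de'.
$$

Let $\psi$ equal one on a fixed interval and fall linearly in $\ln|e|$ to zero at $|e|=L$. This expression is then $O(1/\ln L)$. By Doob's inequality, the expected number of walkers that start in the fixed interval and leave $[-L,L]$ before time $\tau$ is $O(1/\ln L)$. By fact 2, the expected number of hops shorter than $r_0$ within $[-L,L]$ is $O(Lr_0)$.

We may therefore replace the rates by a continuous, compactly supported function of $(e_i,e_j)$, with an error that is small uniformly in $M$. The modified $J$ is a continuous functional of finitely many trajectories, so it converges together with them.

Finally, let $F_n=F(e_n)$ with $F$ a Schwartz function, periodised on the group. By fact 2, $\alpha$ can be approximated in norm, uniformly in $M$, by forms with continuous, compactly supported coefficients. Since $T_t$ is a contraction, it suffices to treat these. The sum (9) then involves only levels in a bounded interval, and their number has bounded moments. Hence, in scaled variables, $(\alpha,T_\tau\beta)$ has the same limit for the GUE and for $U(M)$.

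## 3 Correlation function of the curvature

### 3.1 Finite matrices

Identify a one-form $\sum_j\phi_j\,\mathrm dE_j$ with the matrix $\phi=\sum_j\phi_jP_j$. Let $t_a$ be an orthonormal basis of Hermitian matrices, and define

$$
A=\sum_at_a\frac{\partial}{\partial H_a},\qquad A^\dagger=H-A .
$$

These are matrices of annihilation and creation operators, and they act by matrix multiplication. On scalar functions $\mathrm d=A$, and on one-forms $\mathrm d^\dagger\phi=\operatorname{tr}A^\dagger\phi$. First-order perturbation theory gives

$$
(A\phi)_j=\frac{\partial\phi_j}{\partial E_j}+\sum_{i\ne j}\frac{\phi_j-\phi_i}{E_j-E_i},\qquad [A,A^\dagger]\phi=(\operatorname{tr}\phi)\,\mathbb 1 . \tag{10}
$$

Take $F_j=\delta_{jn}$ and $G_j=\delta_{jm}$. By (10), and because $E_nP_n=\mathrm d(E_n^2/2)$ is closed, $\alpha$ has two different primitives:

$$
2\alpha=-\mathrm d(AP_n)=\mathrm d(A^\dagger P_n). \tag{11}
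$$

The primitives have simple poles on a set of codimension three, so no delta functions arise. The steps below are identities between Hermite expansions, which converge for $|c|<1$.

Write $C_{nm}=\Gamma Z/2$, so that $c^2Z=4(\alpha,T_t\beta)$. On conjugation-invariant functions introduce

$$
b=\operatorname{tr}A,\quad L_-=\operatorname{tr}A^\dagger A^2,\quad L_+=\operatorname{tr}A^{\dagger2}A,\quad K_-=\operatorname{tr}A^{\dagger2}A^2,\quad K_+=\operatorname{tr}(A^\dagger A)^2 .
$$

Abbreviate $[\![B]\!]=(E_n,B\,c^{\hat n}E_m)$. For one-forms $\eta$ and $\eta'$,

$$
(\mathrm d\eta,T_t\,\mathrm d\eta')=(\eta,\Delta T_t\eta')-(\mathrm d^\dagger\eta,T_t\,\mathrm d^\dagger\eta').
$$

Apply this to the two primitives $A^2E_n$ and $A^\dagger AE_n$. Keeping track of the Hermite degree, we find

$$
c^3Z=[\![(\hat n-1)K_--L_+L_-]\!],\qquad cZ=[\![(\hat n+1)K_+-L_-L_+]\!]. \tag{12}
$$

The difference of these equations contains $L_\pm$ only through their commutator, which we evaluate by Wick's theorem. Single contractions in $L_-L_+$ give $2K_-+2{:}K_+{:}$, and the double contraction gives $M\hat n+b^\dagger b$. The only contraction in $L_+L_-$ gives $K_-$. Also ${:}K_+{:}=K_+-M\hat n$, and (10) implies $K_+=K_-+b^\dagger b$. Hence

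$$
[L_-,L_+]=3K_-+3b^\dagger b-M\hat n .
$$

Subtracting the two equations (12) gives

$$
c(1-c^2)Z=[\![M\hat n-K_-+(\hat n-2)b^\dagger b]\!].
$$

Now $[\![\hat n]\!]=c\langle O_{nm}\rangle$. Since $bE_m=1$, we have $[\![b^\dagger b]\!]=[\![\hat n\,b^\dagger b]\!]=c$. Finally $[\![K_-]\!]=c^2Y$, where $Y=\langle\operatorname{tr}(AP_n)(A'P'_m)\rangle$. Therefore

$$
(1-c^2)Z=M\langle O_{nm}\rangle-1-cY. \tag{13}
$$

To find $Y$ we evaluate $[\![K_+]\!]=\langle\operatorname{tr}(A^\dagger P_n)(A'^\dagger P'_m)\rangle$ in two ways. By the relation between $K_+$ and $K_-$, it equals $c^2Y+c$. Alternatively, substitute $A^\dagger P_n=E_nP_n-AP_n$ and treat the cross terms by Gaussian integration by parts:

$$
\langle\operatorname{tr}(AP_n)\,E'_mP'_m\rangle=\frac{\langle O_{nm}E'_m(E_n-cE'_m)\rangle}{1-c^2}.
$$

Equating the two results gives

$$
Y=\frac c{1-c^2}+\frac{\langle O_{nm}(E_n-cE'_m)(E'_m-cE_n)\rangle}{(1-c^2)^2}. \tag{14}
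$$

Combining (13) and (14), we obtain, for every $M$, $n$, $m$ and $X>0$,

$$
\boxed{\,C_{nm}(X)=\frac{\Gamma(X)}2\left[\frac{M\langle O_{nm}\rangle}{1-c^2}-\frac1{(1-c^2)^2}-\frac{c\,\langle O_{nm}(E_n-cE'_m)(E'_m-cE_n)\rangle}{(1-c^2)^3}\right]}\tag{15}
$$

The bracket vanishes for $M=1$, as it must. For $M=2$ and $n=m$, direct evaluation of (7) gives $Z=(2/\pi)\,\partial_c(\arcsin c/c)=(2/\pi)(c/3+3c^3/10+\dots)$. Expanding (15) gives the same two terms.

### 3.2 Scaling functions at arbitrary separations

We set $m=n+s$ and average over $K$ consecutive values of $n$ near $E_0$, with $\ln M\ll K\ll M$. By fact 3, this is equivalent to an average over an energy window. Level spacings have exponential tails by the same fact, and displacements have Gaussian tails, so all moments of $\delta_s$ are bounded. After replacing $O$ by $J$, section 2.4 shows that the averages below converge.

In the limit $1-c^2\sim t$, and

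$$
\pi^2\rho^2(E_n-cE'_m)(E'_m-cE_n)=\frac{\tau^2E_0^2}{4\pi^2\rho^2}-\delta_s^2+o(1).
$$

The term containing $E_0$ combines with the first term of (15) to give $M-E_0^2/4=\pi^2\rho^2$. Thus the first scaling form in (2) holds throughout the bulk, with

$$
f_s(x)=\frac{\pi^4}{2\tau^3}\Big\langle O_{n,n+s}\,(\tau^2+\delta_s^2)-\tau\Big\rangle. \tag{16}
$$

This would vanish if the overlap followed the Breit–Wigner law $\tau/(\tau^2+\delta_s^2)$ exactly. The curvature correlation measures the deviation from that law.

The overlap can now be eliminated. Differentiating the Gaussian weight gives

$$
\partial_c\langle\psi(E_n,E'_m)\rangle=\langle O_{nm}\,\partial_E\partial_{E'}\psi\rangle .
$$

We integrate this over $\tau$, take the limit, and differentiate again. For polynomial $\psi$ the result is

$$
\partial_\tau\langle\psi(\delta_s)\rangle=\tfrac12\langle O_{n,n+s}\,\psi''(\delta_s)\rangle .
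$$

The choices $\psi=\delta_s^2$ and $\psi=\delta_s^4$ turn (16) into equation (3).

It remains to specify the law of $\delta_s$. Let $\nu$ be the number of levels below $r$ at time $\tau$, minus the number below $0$ at time $0$. The number of indices $n$ with $e_n(0)\le0$ and $e_{n+s}(\tau)>r$ is $(s-\nu)_+$. The limiting process is translation invariant with density $1/\pi$, so

$$
\langle(\delta_s-r)_+\rangle=\pi\langle(s-\nu)_+\rangle. \tag{17}
$$

The second derivative of (17) with respect to $r$ is the probability density of $\delta_s$. With $\Phi(p)=\mathrm e^{\mathrm ipr-\tau p^2/2}$, the generating function of $\nu$ is

$$
\langle\mathrm e^{-\mathrm i\vartheta\nu}\rangle=\det(1+\mathcal K)_{L^2[-1,1]},\qquad \mathcal K(q,q')=\frac{\mathcal E(q)-\mathcal E(q')}{(q-q')\,\Phi(q)}, \tag{18}
$$

$$
\mathcal E(q)=\frac{\sin^2(\vartheta/2)}{\pi^2}\,\mathrm{P}\!\!\int\frac{\Phi(p)\,\mathrm dp}{p-q}-\frac{\sin\vartheta}{2\pi}\,\Phi(q).
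$$

Equation (18) is the imaginary-time version of a known free-fermion determinant [16], and it is quickly obtained on the circle. With the phases lifted to the real line, the exponential of the counting function is a product of one-particle factors $\mathrm e^{\mathrm i\vartheta\lfloor(\theta-\theta_n)/2\pi\rfloor}$. These take momentum $j\in\{0,\dots,M-1\}$ to $\ell\in\mathbb Z-\vartheta/2\pi$ with amplitude

$$
\frac{\mathrm e^{\mathrm i(j-\ell)\theta}(1-\mathrm e^{-\mathrm i\vartheta})}{2\pi\mathrm i(j-\ell)} .
$$

By the Cauchy–Binet formula, the generating function is the determinant of

$$
\frac{\sin^2(\vartheta/2)}{\pi^2\,\Phi(j)}\sum_\ell\frac{\Phi(\ell)}{(\ell-j)(\ell-j')},
$$

where $\Phi$ is evaluated at the scaled momentum $(2\ell-M+1)/M$. Partial fractions and Poisson summation turn this matrix into $\delta_{jj'}+(2/M)\mathcal K$, up to errors smaller than any power of $1/M$.

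Equations (3), (17) and (18) determine every $f_s$ at every $x>0$.

## 4 Smoothed curvature correlation functions

The identity (11) requires weights that do not depend on energy, so the smoothed curvature needs a different calculation. By section 2.4 we may work on $U(M)$, where $\Delta$ can be diagonalised.

### 4.1 Spectral decomposition

Put $z_n=\mathrm e^{\mathrm i\theta_n}$. For a set $\ell$ of $M$ distinct integer momenta, let $\Psi_\ell=\det(z_i^{\ell_j})$. Let $\Psi_0$ correspond to the Fermi sea $\{0,\dots,M-1\}$. The characters are $\chi_\ell=\Psi_\ell/\Psi_0$. They satisfy $\Delta\chi_\ell=\omega_\ell\chi_\ell$, where $\omega_\ell$ is $\sum_j[\ell_j-(M-1)/2]^2$ minus its value in the Fermi sea.

We again identify one-forms with matrices $\sum_j\phi_jP_j$. Let $D_a$ be $-\mathrm i$ times the derivative along $U\mapsto\mathrm e^{\mathrm ist_a}U$. Second-order perturbation theory for $P_j$ shows that $\sum_aD_a^2$ acts on the $\phi_j$ exactly as $\Delta$ does.

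By the Peter–Weyl theorem, the one-forms split into orthogonal spaces $\mathcal H_\ell$ on which $\Delta=\omega_\ell$. By Pieri's rule, $\dim\mathcal H_\ell$ is the number of occupied momenta $\ell_b$ for which $\ell_b-1$ is empty.

The Hermitian operator $\Lambda=\sum_at_aD_a$ preserves each $\mathcal H_\ell$. It satisfies $\Lambda(\chi_\ell\mathbb 1)=-\mathrm i\,\mathrm d\chi_\ell$ and

$$
(\Psi_0\Lambda\Psi_0^{-1}\phi)_n=z_n\frac{\partial\phi_n}{\partial z_n}-\sum_{m\ne n}\frac{z_n\phi_m}{z_n-z_m}.
$$

We need its resolvent. The following formula is modelled on Morozov's formula for unitary integrals [17]. Put $u_i=u-z_i\partial/\partial z_i$ and $\psi=\Psi_\ell/\prod_j(u-\ell_j)$. Then $\xi=\Psi_0(u-\Lambda)^{-1}\chi_\ell\mathbb 1$ has components

$$
\xi_n=\prod_{i\ne n}\Big(u_i+\frac{z_n}{z_i-z_n}\Big)\psi. \tag{19}
$$

To verify this, expand in partial fractions:

$$
\prod_{i\ne n}\Big(u_i+\frac\zeta{z_i-\zeta}\Big)\psi=\prod_{i\ne n}u_i\,\psi+\sum_{m\ne n}\frac{\zeta\,r_m}{z_m-\zeta},\qquad r_m=\prod_{i\ne n,m}\Big(u_i+\frac{z_m}{z_i-z_m}\Big)\psi .
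$$

Set $\zeta=z_n$ and apply $u_n$. Since $\xi_m=[u_n+z_m/(z_n-z_m)]\,r_m$, the result is

$$
u_n\xi_n=\Psi_\ell-\sum_{m\ne n}\frac{z_n\xi_m}{z_n-z_m},
$$

which is the resolvent equation.

The same expansion with all $M$ factors, evaluated at $\zeta=\infty$, gives $\sum_n\xi_n$. It reproduces the Perelomov–Popov formula [18]:

$$
(\chi_\ell\mathbb 1,(u-\Lambda)^{-1}\chi_\ell\mathbb 1)=1-\Pi(u)\equiv\sum_b\frac{\mu_b}{u-\ell_b},\qquad \Pi(u)=\prod_j\Big(1-\frac1{u-\ell_j}\Big). \tag{20}
$$

The number of poles equals $\dim\mathcal H_\ell$, so $\chi_\ell\mathbb 1$ is a cyclic vector for $\Lambda$. The projection of a one-form $\eta$ on $\mathcal H_\ell$ is therefore

$$
\eta_\ell=\Xi(\Lambda)\chi_\ell\mathbb 1,\qquad \Xi=-R/\Pi,\qquad R(u)=((u-\Lambda)^{-1}\chi_\ell\mathbb 1,\eta),
$$

where $u$ is real in the definition of $R$.

Now $\|\mathrm d\eta_\ell\|^2=\omega_\ell\|\eta_\ell\|^2-|(\mathrm d\chi_\ell,\eta_\ell)|^2$, and $\omega_\ell=\|\mathrm d\chi_\ell\|^2=\sum_b\mu_b\ell_b^2$. Lagrange's identity gives

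$$
(\mathrm d\eta,T_t\,\mathrm d\eta)=\sum_\ell\mathrm e^{-t\omega_\ell/2}\sum_{b<b'}\mu_b\mu_{b'}\,\big|\ell_b\,\Xi(\ell_{b'})-\ell_{b'}\,\Xi(\ell_b)\big|^2. \tag{21}
$$

### 4.2 Form factors

It suffices to take $F_n=z_n^k$ with $k>0$, since negative $k$ follows by conjugation. The square-integrable one-form

$$
\eta_n=z_n^k\Big(1+\sum_{m\ne n}\frac{z_n}{z_n-z_m}\Big)=z_n^k\,\Psi_0^{-1}\Big(1+z_n\frac\partial{\partial z_n}\Big)\Psi_0
$$

satisfies $\mathrm d\eta=\mathrm i\alpha$. The function $R$ vanishes unless the total momentum of $\ell$ exceeds that of the Fermi sea by $k$. In that case the integrand defining $R$ is invariant under rotations, and we may take $n=1$ and $z_1=1$.

By (19), $\xi_1$ is a determinant with first row $1/(u-\ell_j)$. After a row operation, its other rows are

$$
z_i^{\ell_j}+\frac1{u-\ell_j}\,\frac{z_i^{\ell_j}-1}{z_i-1}.
$$

Integration over $z_2,\dots,z_M$ against $\Psi_0\eta_1$ selects the Fourier coefficients $v=0,\dots,M-1$ of these rows. This gives

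$$
R(u)=\pm\frac{\det\mathsf B}{\prod_j(u-\ell_j)},
$$

where $\mathsf B$ has rows $v=-1,\dots,M-1$ and entries

$$
\mathsf B_{-1,j}=1,\qquad \mathsf B_{vj}=(u-\ell_j)\delta_{v\ell_j}+\mathbf 1[v<\ell_j]\quad(v\ge0),\qquad \mathsf B_{v,M+1}=v+1 .
$$

Subtract from each row the next one, and regard the rows as the vertices of a path. The columns become as follows.

- A momentum $j\in[0,M-1]$ gives an edge, with entries $-(u-j-1)$ at vertex $j-1$ and $u-j$ at vertex $j$.
- Every negative momentum gives the unit vector at vertex $-1$.
- Every momentum $\ge M$ gives the unit vector at vertex $M-1$.
- The last column equals $-1$ at every vertex except $M-1$.

Hence $R=0$ unless there is at most one particle on each side of the Fermi sea.

The holes cut the path into segments. Each segment has one more vertex than edges, so it must use one of the remaining columns. A segment that starts at vertex $q$ and uses an entry at vertex $v$ contributes

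$$
\prod_{j=q+1}^{v}\frac{u-j-1}{u-j}=\frac{u-v-1}{u-q-1}
$$

to $R$, with a sign independent of $v$. The two end columns fix $v$ for their segments, and for the last column we sum over $v$. Products of this type also occur in Strahov's rule for generalised characters [19].

Only two kinds of state survive. For one hole $q$ and one particle $p\ge M$,

$$
R=\pm\frac{(q+1)(u-\frac q2)(u-M)}{u(u-p)(u-q-1)},\qquad \Xi=\mp\frac{(q+1)(u-\frac q2)}{(u-p-1)(u-q)}. \tag{22}
$$

For two holes $q<q'$ and two particles $p\ge M$, $p'<0$,

$$
R=\pm\frac{(q'-q)\big(u-\frac{q+q'+1}2\big)(u-M)}{(u-p)(u-p')(u-q-1)(u-q'-1)},\qquad 
\Xi=\mp\frac{(q'-q)\,u\,\big(u-\frac{q+q'+1}2\big)}{(u-p-1)(u-p'-1)(u-q)(u-q')}. \tag{23}
$$

### 4.3 Correlations for arbitrary smoothing width

We now rescale the momenta so that the Fermi sea is $[-1,1]$, keeping the same letters. The poles in (20) lie at the particles, just above the holes, and at $u=0$. For a particle or hole at scaled momentum $p_b$, equation (20) gives

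$$
\mu_b\ell_b^2\sim(M/2)^2\,|p_b^2-1| .
$$

For one pair, the two values of $\Xi(\ell_b)/\ell_b$ differ asymptotically by $(1+q)/[2(1+p)]$. The pole at $u=0$ contributes only $O(M^3)$, because $\mu_b\le M$ and $|\Xi(0)|\le\frac12$. The inner sum in (21) is thus asymptotic to $(M/2)^4W_1$, where

$$
W_1=\frac{(p-1)(1-q)(1+q)^3}{4(p+1)}. \tag{24}
$$

For two pairs, $\Xi(0)=0$. Up to a common sign, the other values of $\Xi(\ell_b)/\ell_b$ are asymptotic to

$$
\frac2M\,\frac{q'-q}{2(p-p')}\sum\frac1{|\text{particle}-\text{hole}|},
$$

where the sum runs over the two particle–hole pairs containing $b$. Put $k=p+p'-q-q'$. The inner sum in (21) is then asymptotic to $(M/2)^2W_2$, where

$$
W_2=\frac{k^2}4\Big(\frac{q-q'}{p-p'}\Big)^2\bigg[\frac{(p+q)(p'+q')}{(p-q)(p'-q')}+\frac{(p+q')(p'+q)}{(p-q')(p'-q)}
+2\,\frac{(p^2-1)(p'^2-1)-(1-q^2)(1-q'^2)}{(p-q)(p-q')(p'-q)(p'-q')}\bigg]. \tag{25}
$$

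The sums over $\ell$ become integrals by dominated convergence. To see this, return briefly to unscaled momenta. The inner sum is at most $\omega_\ell\sum_b\mu_b\Xi(\ell_b)^2$. The product (20) telescopes to give $\mu_b\le4(|\ell_b-M|+1)/|\ell_b|$ for $\ell_b\ne0$. By (22) and (23), $\sum_b\mu_b\Xi(\ell_b)^2$ is then at most a constant times

$$
\frac{M^2p}{p-q}\qquad\text{or}\qquad(p-p')\Big[\frac1{p-q'}+\frac1{q-p'}\Big],
$$

respectively. After scaling, both bounds are locally integrable. For $\tau>0$ the exponential in (21) controls large momenta.

Let $\hat F(k)=\int F(e)\,\mathrm e^{-\mathrm ike}\,\mathrm de$. The periodised $F$ has Fourier coefficients $\hat F(k)/\pi M$, and scaled momenta have spacing $2/M$. Scaling the forms divides (21) by $(M/2)^4$. We obtain

$$
\lim_{M\to\infty}(\alpha,T_\tau\beta)=\frac1{4\pi^2}\int\mathrm dk\;\hat F(k)^*\,\hat G(k)\,S(k,\tau), \tag{26}
$$

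with

$$
S(k,\tau)=\int W_1\,\mathrm e^{-\tau(p^2-q^2)/2}\,\delta(p-q-|k|)\,\mathrm dp\,\mathrm dq
+\int W_2\,\mathrm e^{-\tau(p^2+p'^2-q^2-q'^2)/2}\,\delta(p+p'-q-q'-k)\,\mathrm dp\,\mathrm dp'\,\mathrm dq\,\mathrm dq'. \tag{27}
$$

The domains are $p>1$, $|q|<1$ in the first integral, and $p'<-1<q<q'<1<p$ in the second. By (8), for any Schwartz weights,

$$
\lim_{M\to\infty}\frac{\langle\Omega_F\Omega'_G\rangle}{\sigma^4\rho^4}=\frac{\pi^2}2\int\mathrm dk\;\hat F(k)^*\,\hat G(k)\,S(k,\pi^2x^2). \tag{28}
$$

For Gaussian windows with any fixed $\rho\varepsilon$ and $\rho\Delta E$, this gives

$$
\boxed{\,\mathcal C\sim\frac{\pi^4}2\,\sigma^4\rho^6\int_{-\infty}^\infty\mathrm dk\;\cos(\pi\rho\,\Delta E\,k)\;\mathrm e^{-(\pi\rho\varepsilon k)^2}\,S(k,\pi^2x^2)}\tag{29}
$$

### 4.4 The two-variable scaling function

We now let $\rho\varepsilon\to\infty$, after $M\to\infty$, so that only small $k$ matters. The one-pair term of $S$ is $O(|k|^3)$ and can be dropped.

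The bracket in (25) is at most $4(p+1)(1-p')/[(p-q')(q-p')]$. Change variables to $p-q'$, $q-p'$, $(1-q')/(p-q')$ and $(1+q)/(q-p')$. The Jacobian cancels the singular denominator, so $S/k^2$ is continuous at $k=0$.

At $k=0$, write $p,p'=C\pm P$ and $q',q=C\pm Q$, and put $D=P^2-Q^2$. The measure in (27) becomes $2\,\mathrm dC\,\mathrm dP\,\mathrm dQ$. Then $S/k^2\to\frac23h(x)$, where

$$
h(x)=3\int\mathrm dC\,\mathrm dP\,\mathrm dQ\;\frac{Q^2}{D^2}\Big[P^2+3Q^2-4C^2-(1-C^2)\frac D{P^2}\Big]\mathrm e^{-\pi^2x^2D}. \tag{30}
$$

The domain is $Q>0$, $|C|<C_0\equiv\min(1-Q,P-1)$. The remaining Gaussian integral in (29) gives the second scaling form in (2), with $g$ as in (4).

Integrating (30) over $C$ and replacing $P$ by $D$ gives

$$
D^2\tilde h(D)=\int_{C_0>0}\frac{Q^2\,\mathrm dQ}P\Big[3C_0\Big(P^2+3Q^2-\frac D{P^2}\Big)-C_0^3\Big(4-\frac D{P^2}\Big)\Big].
$$

Put $\lambda=\ln(P+Q)$. For $Q>1-D/4$ we have $C_0=1-Q$, and a primitive of the integrand is

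$$
(3D-2)PQ-6D^2\lambda+D(3D+2)\frac QP-\frac85P^5+4(1+D)P^3-3D(4+D)P+\frac{D^3}P .
$$

For $Q<1-D/4$ we have $C_0=P-1$, and a primitive is

$$
\frac85Q^5-4Q^3+(2+3D)PQ-3D^2\lambda-2D\frac QP .
$$

The integral ends at $Q=1$. It starts at $Q=\sqrt{1-D}$ if $D<1$, and at $Q=0$ otherwise. The result is

$$
\begin{aligned}
D^2\tilde h(D)={}&\tfrac15(2-11D+2D^2)\sqrt{1+D}-6D^2\ln\big(1+\sqrt{1+D}\big)\\[2pt]
&+\begin{cases}
\frac94D^2+4D-\frac45+\frac15(2-9D-8D^2)\sqrt{1-D}+3D^2\ln\big(2+2\sqrt{1-D}\big),&D\le1,\\[2pt]
\frac94D^2+4D-\frac45+\frac32D^2\ln4D,&1\le D\le4,\\[2pt]
8D^{3/2}-\frac25D^{5/2}+3D^2\ln D,&D\ge4 .
\end{cases}
\end{aligned} \tag{31}
$$

Two checks are available. Integrating (30) at $x=0$ gives $h(0)=1$. At large $D$, equation (31) gives $\tilde h=\frac14D^{-3/2}+O(D^{-5/2})$, so that

$$
h(x)=1-\frac{\pi^{3/2}}2x+O(x^2).
$$

Both the value and the slope agree with those obtained in [3] by different methods. Neither was used in the derivation.

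At small $D$, equation (31) gives $\tilde h=\frac34(1-D)+O(D^2)$. The correlation therefore has an algebraic tail,

$$
h(x)=\frac3{4\pi^2x^2}-\frac3{4\pi^4x^4}+O(x^{-6}). \tag{32}
$$

## 5 Statistics of Chern numbers

The Chern numbers $N_n=\int\Omega_n\,\mathrm d\mathbf X/2\pi$ on the unit sphere have covariance

$$
\langle N_nN_m\rangle=2\int_0^\pi C_{nm}(X)\sin X\,\mathrm dX .
$$

Inserting (15) gives an exact expression at every matrix size.

Gat and Wilkinson described the large-$M$ Chern statistics by two integrals of the scaling functions. The first is $\mathcal I=\int_0^\infty xf_0(x)\,\mathrm dx$, which enters their formula for the variance of a single Chern number. By (3),

$$
\mathcal I=\frac{\pi^2}4\int_0^\infty\mathrm d\tau\left[\frac1\tau\frac{\mathrm d\langle\delta_0^2\rangle}{\mathrm d\tau}-\frac1{\tau^2}+\frac1{6\tau^3}\frac{\mathrm d\langle\delta_0^4\rangle}{\mathrm d\tau}\right]. \tag{33}
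$$

The published numerical estimates are $1.69$ [3] and $1.67$ [8]. We have not evaluated (33).

The second integral is $\kappa=\int_0^\infty x\,g(x,0)\,\mathrm dx$. It was assumed finite in [3], which led to an $\varepsilon^{-3}$ law for the variance of a smoothed Chern number. That law was offered in support of the conjecture that only adjacent Chern numbers are correlated. By (32), however,

$$
\int_0^Lx\,g(x,0)\,\mathrm dx=\frac3{4\pi^2}\ln L+O(1),
$$

so $\kappa$ is infinite and this argument fails. This is consistent with the simulations of [8], which contradict the conjecture.

## 6 Conclusion

We have determined both curvature correlation functions of the parametric GUE at all separations. The single-level correlation obeys the finite-size identity (15). Its bulk limit, averaged over nearby levels, depends only on two moments of the level displacement through (3), and these follow from the determinant (18). The smoothed correlation is given by (29) for any window width. For wide windows it has the factorised form (4), with the elementary spectral density (31).

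The derivations apply to Gaussian matrix fields. They show that the limits do not depend on the covariance function or on the position in the bulk, except through $\rho$ and $\sigma$. They do not establish universality for non-Gaussian or physical Hamiltonians. We also have no elementary closed form for $f_s$ or for $\mathcal I$.

## References

1. M. V. Berry, Proc. R. Soc. Lond. A **392**, 45 (1984).
2. D. J. Thouless, M. Kohmoto, M. P. Nightingale and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).
3. O. Gat and M. Wilkinson, SciPost Phys. **10**, 149 (2021), arXiv:2012.03884.
4. M. V. Berry and P. Shukla, J. Phys. A **51**, 475101 (2018).
5. A.-G. Penner, F. von Oppen, G. Zaránd and M. R. Zirnbauer, Phys. Rev. Lett. **126**, 200604 (2021), arXiv:2011.03557.
6. P. N. Walker and M. Wilkinson, Phys. Rev. Lett. **74**, 4055 (1995).
7. H.-H. Lin, W.-T. Kuo, D. P. Arovas and Y.-Z. You, arXiv:2207.12562.
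8. O. Swartzberg, M. Wilkinson and O. Gat, SciPost Phys. **15**, 015 (2023), arXiv:2207.14073.
9. B. D. Simons and B. L. Altshuler, Phys. Rev. Lett. **70**, 4063 (1993).
10. H. Kohler et al., Phys. Rev. Lett. **100**, 190404 (2008), arXiv:0712.3370.
11. F. J. Dyson, J. Math. Phys. **3**, 1191 (1962).
12. P. Bourgade and H.-T. Yau, Commun. Math. Phys. **350**, 231 (2017), arXiv:1312.1301.
13. P. Desrosiers, L. Lapointe and P. Mathieu, Nucl. Phys. B **606**, 547 (2001), arXiv:hep-th/0103178.
14. P. J. Forrester, *Log-Gases and Random Matrices* (Princeton, 2010); G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge, 2010); J. Gustavsson, Ann. Inst. H. Poincaré Probab. Stat. **41**, 151 (2005).
15. T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).
16. M. B. Zvonarev, V. V. Cheianov and T. Giamarchi, arXiv:0812.4059; O. I. Pâţu, V. E. Korepin and D. V. Averin, arXiv:0803.0750.
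17. A. Morozov, Mod. Phys. Lett. A **7**, 3503 (1992); B. Eynard, arXiv:math-ph/0406063.
18. A. M. Perelomov and V. S. Popov, Math. USSR Izv. **2**, 1313 (1968).
19. E. Strahov, Adv. Math. **212**, 109 (2007).
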